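\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nlog}{\mathcal{N}^{\log}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\Gepo}{\Gamma_{\varepsilon}^{0}}
\newcommand{\lep}{\ell(\varepsilon)}
\newcommand{\sep}{\sigma_{\varepsilon}}
\newcommand{\HE}{H_{\rho}(EX)}
\newcommand{\HV}{H_{\rho}(VX)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
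\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\br}{br}

\begin{document}

\title{Zeta Functions Of Groups Acting On Locally Finite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clair and Mokhtari-Sharghi expressed the zeta function of a discrete group of automorphisms of a bounded degree tree as a von Neumann determinant, near the origin and under two finiteness conditions. We prove the formula for every locally finite tree, on the whole disc of convergence of the Euler product. In general the determinant is a limit of principal minors. Its modulus is the Fuglede--Kadison determinant formed from the possibly unbounded edge operator, whenever that determinant is defined.

For periodic graphs, and for all unimodular random graphs of finite mean degree, we find the exact disc on which Ihara's formula holds.
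\end{abstract}
\maketitle

\section*{Introduction}

Ihara \cite{Ih} attached an Euler product to a torsion-free cocompact lattice in $PGL_2$ of a $p$-adic field, and evaluated it as a determinant. Hashimoto \cite{Ha} and Bass \cite{Ba} carried this over to finite graphs and uniform tree lattices. The formula then reads $Z(u)=\det(I-uT)$, where $T$ is the non-backtracking operator on oriented edges.

For infinite quotients there are two approaches. Clair and Mokhtari-Sharghi \cite{CM} twist by a representation on a Hilbert module and use a von Neumann determinant. Their tree has bounded degree, and they impose one finiteness condition on the edges and a second on the closed geodesics of each length. The result is an identity of power series, convergent for $\abs u<1/\norm T$. Guido, Isola and Lapidus \cite{GIL} gave an analytic treatment of periodic graphs, and Lenz, Pogorzelski and Schmidt \cite{LPS} extended it to measure graphs. Both papers assume bounded degree and work on a small disc about the origin.

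Deitmar and Kang \cite{DK} instead keep the trivial representation, for which the first condition of \cite{CM} fails, and take a limit of principal minors. They treat cuspidal lattices and small $u$; see also Hong and Kwon \cite{HK}. For a general lattice the Euler product need not exist even formally, as an example of Kwon \cite{Kw} shows.

In this paper we show that convergence of the Euler product is the only real constraint. The difficulty is that $T$ is not normal, so that traces of its powers need not control its spectrum. When the degrees are unbounded, these powers need not even have a trace. We now fix notation and state the results.

Let $\G$ act with finite stabilizers and without inversions on a locally finite tree $X$ having at least one edge. It need not be a lattice. Put $B=\G\bs X$, and let
\[
 \omega=\limsup_{n\to\infty}\#\{\g\in\G\mid d(x,\g x)\le n\}^{1/n}\in[1,\infty]
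\]
be the growth rate of $\G$. Let $\Prim$ be the set of $\G$-orbits of ends of axes of hyperbolic elements. For such an end $\ep$, let $\Gepo$ be the pointwise stabilizer of its axis and $\lep$ the least positive translation length towards $\ep$. Let $\sep\in\C[\G]$ be the average of the elements which translate by $\lep$ towards $\ep$.

Let $\A$ be a von Neumann algebra with a finite faithful normal trace, and $\rho$ a unitary representation of $\G$ on a Hilbert $\A$-module $M$, commuting with $\A$. Traces and dimensions are taken over $\A$. So that individual Euler factors and minors make sense, each single space $M^{\Gepo}$ and $M^{\G_e}$ is taken to be finite dimensional. This is automatic if $\dim M<\infty$. The zeta function of \cite{CM} is
\[
 Z_\rho(u)=\prod_{\ep\in\Prim}\Det\bigl(I-\rho(\sep)u^{\lep}\bigr)
 =\prod_{\ep\in\Prim}\exp\Bigl(-\sum_{k\ge1}\frac{u^{k\lep}}k\Tr\rho(\sep^k)\Bigr).
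\]

\begin{Def*}
Put $a_n=\sum_{\ep\in\Prim,\ \lep\mid n}\lep\,\abs{\Tr\rho(\sep^{n/\lep})}\in[0,\infty]$. If some Euler factor differs from $1$, let
\[
 R_\rho=\sup\Bigl\{s\in[0,1]\Bigm| \sum_n a_ns^n/n<\infty\Bigr\}.
\]
If every factor equals $1$, let $R_\rho=\omega^{-1/2}$.
\end{Def*}

In the first case, $\abs u<R_\rho$ is the largest disc of radius at most $1$ on which the logarithm of the product converges normally.

Let $\HE$ be the space of equivariant functions $f:EX\to M$ for which
$\norm f^2=\sum_{e\in EB}\norm{f(\tilde e)}^2/\abs{\G_{\tilde e}}$ is finite, where $\tilde e$ is a lift of $e$. Define $\HV$ likewise. The edge operator is
\[
 T_\rho f(e)=\sum_{(e,e')\text{ reduced}}f(e').
\]
For finite $F\subset EB$, let $T_F$ be its compression to the functions supported over $F$. Let $Z_F\in\C[[u]]$ be the product of the Euler factors whose oriented axes lie over $F$; finitely many of these have any given length.

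We shall see that $T_\rho$ has a Fuglede--Kadison determinant $\Det^{FK}$, in the sense of Haagerup and Schultz \cite{HS}, exactly when
\begin{equation}\tag{D}\label{D}
 \sum_{e\in EB}\dim M^{\G_{\tilde e}}<\infty
 \quad\text{and}\quad
 \sum_{x\in VB}\dim M^{\G_{\tilde x}}\,\log\deg\tilde x<\infty .
\end{equation}
Such an operator $S$ has a Brown measure $\mu_S$, which plays the part of its eigenvalue distribution. Let $\rad(S)$ be the supremum of $\abs\lambda$ on the support of $\mu_S$. For $\abs u<1/\rad(S)$ put
\[
 \Det(I-uS)=\exp\int\Log(1-u\lambda)\,d\mu_S(\lambda).
\]
This function is holomorphic and has modulus $\Det^{FK}(I-uS)$. For bounded $S$ its Taylor series is the determinant used in \cite{CM}.

\begin{Thm}[Bass--Hashimoto Formula]\label{thm:A}
Let $X$, $\G$ and $\rho$ be as above.
\begin{enumerate}
\item We have $\rad(T_F)\le1/R_\rho$ for all finite $F$, and
\[
 Z_\rho(u)=\lim_F\Det(I-uT_F)\qquad(\abs u<R_\rho).
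\]
\item If \eqref{D} holds, then $\rad(T_\rho)\le1/R_\rho$ and
\[
 Z_\rho(u)=\Det(I-uT_\rho)\qquad(\abs u<R_\rho).
\]
\item If \eqref{D} holds then, whatever the value of $R_\rho$, we have $\rad(T_\rho)\le\omega$ and
\[
 \lim_FZ_F(u)=\Det(I-uT_\rho)\qquad(\abs u<1/\omega).
\]
\item If \eqref{D} holds, $0<R_\rho<1$, and the traces $\Tr\rho(\sep^k)$ are nonnegative and not all zero, then $\rad(T_\rho)=1/R_\rho$.
\end{enumerate}
\end{Thm}

For a tree of bounded degree, $\omega$ is finite and \eqref{D} is the first condition of \cite{CM}. Thus part (3) recovers \cite[Theorem 0.1]{CM}, and shows that the second condition there can be dropped once the factors are taken in their natural order. Part (1) needs neither condition. Part (4) applies to coset representations, and shows that the disc in (2) cannot be enlarged. When the traces have varying signs, we do not determine $\rad(T_\rho)$ exactly.

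Next, let $\delta_\rho$ be the adjacency operator on $\HV$ and let $Q_\rho$ be multiplication by $\deg-1$. Put $\Delta_\rho(u)=I-u\delta_\rho+u^2Q_\rho$ and $\chi_\rho=\dim\HV-\frac12\dim\HE$.

\begin{Thm}[Bass--Hashimoto--Ihara Formula]\label{thm:B}
If \eqref{D} holds, then for all complex $u\ne\pm1$,
\[
 \Det^{FK}(I-uT_\rho)=\abs{1-u^2}^{-\chi_\rho}\Det^{FK}\Delta_\rho(u).
\]
Both sides equal $\abs{Z_\rho(u)}$ for $\abs u<R_\rho$.
\end{Thm}

For infinite graphs the method needs no group. Let $(Y,o)$ be a unimodular random rooted graph \cite{AL}, connected and locally finite. Periodic graphs of finite edge volume are examples. A \emph{cycle} is a nonempty cyclically reduced closed path. Let $N_n$ be the expected number of cycles of length $n$ starting at $o$, and put
$Z(Y,u)=\exp(-\sum_nN_nu^n/n)$. Write $T$ and $\Delta(u)$ for the operators on $l^2(EY)$ and $l^2(VY)$.

\begin{Thm}\label{thm:C}
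Suppose $0<\E\deg o<\infty$, and put $\chi=1-\frac12\E\deg o$. If $Y$ almost surely contains a cycle, let $R$ be the radius of convergence of $\sum N_nu^n/n$. If $Y$ is almost surely a tree, let $R=\beta^{-1/2}$, where $\beta$ is the essential supremum of its branching number. Then for $\abs u<R$,
\[
 Z(Y,u)=\Det(I-uT),\qquad
 \abs{Z(Y,u)}=\abs{1-u^2}^{-\chi}\Det^{FK}\Delta(u).
\]
If $0<R<1$, then $\rad(T)=1/R$. If $Y$ is a tree and $R<1$, the second formula fails on every larger disc.
\end{Thm}

The case of trees has two antecedents. Angel, Friedman and Hoory \cite{AFH} showed that on the universal cover of a finite graph the spectral radius of $T$ is the square root of the growth rate. McKenzie \cite{Mc} proved, for Galton--Watson trees with an exponential moment, an inequality which amounts to the failure of the formula for real $u\in(R,1)$. Our proof of failure for general trees borrows his use of effective conductances.

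The paper is arranged as follows. Section one contains two lemmas on axes, and Section two contains three lemmas on Brown measures. In the third section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. The main step there bounds the Hilbert--Schmidt norms of powers of a damped edge operator by sums over closed geodesics. Section four proves Theorem~\ref{thm:C}, and Section five gives examples.

\section{Groups and Trees}

Edges are oriented. The edge $e$ runs from $\partial_0e$ to $\partial_1e$ and has reverse $\bar e$. Distances to an edge are measured to its initial vertex. Write $e\to f$ if $(e,f)$ is a reduced path. Write $e\Rightarrow f$ \emph{in $n$ steps} if $e=e_0\to\dots\to e_n=f$, where $n\ge0$. A vertex is \emph{ahead} of $e$ if it is nearer to $\partial_1e$ than to $\partial_0e$, and \emph{behind} $e$ otherwise.

Let $X_g$ be the axis of a hyperbolic element $g$, and $\ell(g)$ its translation length. We use two standard facts; see \cite[II.2.4]{Ba} and \cite[Section 1]{CuM}.
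\begin{enumerate}
\item[(A1)] Hyperbolic elements with a common end $\ep$ have the same axis $X_\ep$, so distinct axes have bounded intersection. The finite group $\Gepo$ is the pointwise stabilizer of every sufficiently long segment of $X_\ep$.
\item[(A2)] If $X_g$ and $X_h$ are disjoint, then $gh$ is hyperbolic of length $\ell(g)+\ell(h)+2d(X_g,X_h)$, and its axis contains the bridge from $X_g$ to $X_h$. If $X_g\neq X_h$, then for large $n$ the element $g^nh^n$ is hyperbolic, and its axis contains segments of $X_g$ and of $X_h$ whose lengths tend to infinity with $n$.
\end{enumerate}
Let $X_\ep^+$ be the set of edges of $X_\ep$ pointing to $\ep$. Counting $\G$-orbits of pairs $(\ep,e)$ with $e\in X_\ep^+$ in two ways gives
\begin{equation}\label{eq:count}
 \sum_{e\in EB}\ \sum_{\ep:\ \tilde e\in X_\ep^+}\frac{\psi(\ep)}{[\G_{\tilde e}:\Gepo]}
 =\sum_{\ep\in\Prim}\lep\,\psi(\ep)
\end{equation}
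for any function $\psi$ on $\Prim$ which is nonnegative or finitely supported.

\begin{Lemma}\label{lem:N}
Suppose $\G$ has a hyperbolic element, and let $N$ have least order among the groups $\Gepo$. Then $N$ is normal in $\G$ and lies in every $\Gepo$.
\end{Lemma}
\begin{proof}
Say $N$ is the pointwise stabilizer of $X_g$, and let $\g\in\G$. If $\g X_g=X_g$, then $\g$ normalizes $N$. Otherwise put $h=\g g\g^{-1}$. By (A1) and (A2), for large $n$ the pointwise stabilizer of the axis of $g^nh^n$ lies in $N\cap\g N\g^{-1}$. Minimality gives $N=\g N\g^{-1}$. The fixed tree of $N$ is therefore $\G$-invariant, and so contains every axis.
\end{proof}

Let $\theta_n(e)$ be the number of edges $e'\in\G e$ with $e\Rightarrow e'$ in $n$ steps. Since $\theta_n(e)^k\le\theta_{nk}(e)$ for all $k$,
\begin{equation}\label{eq:theta}
 \theta_n(e)\le\omega^n.
\end{equation}

\begin{Lemma}\label{lem:edge}
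Suppose $\omega>1$ and $g$ is hyperbolic. There is an edge $f$ such that $X_g$ is ahead of $f$, the pointwise stabilizer of the segment from $f$ to $X_g$ lies in $N$, and $\limsup_n\theta_n(f)^{1/n}=\omega$.
\end{Lemma}
\begin{proof}
As $\omega>1$, no line is $\G$-invariant. So some axis $X_h\ne X_g$ has pointwise stabilizer $N$. The projection of $X_g$ to $X_h$ is bounded. Choose $f$ on $X_h$, far from this projection and pointing to it. The first two properties follow from (A1).

Some conjugate $g'$ of $g$ by a power of $h$ has its axis behind $f$. Then $f\Rightarrow g\bar f$ and $\bar f\Rightarrow g'f$. For any $\g\in\G$, one of the relations
\[
 f\Rightarrow\g f,\qquad f\Rightarrow\g\bar f,\qquad
 \bar f\Rightarrow\g f,\qquad \bar f\Rightarrow\g\bar f
\]
holds. Accordingly $f\Rightarrow wf$ with $w=\g$, $\g g'$, $g\g$ or $g\g g'$. The map $\g\mapsto wf$ is at most $4\abs{\G_f}$ to one, and $d(f,wf)-d(f,\g f)$ is bounded. Together with \eqref{eq:theta}, this gives the third property.
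\end{proof}

\section{Von Neumann Algebras}

\subsection{Determinants}
Let $\N$ be a von Neumann algebra with a finite faithful normal trace $\Tr$. Let $\Nlog$ be the set of closed densely defined affiliated operators $S$ with $\Tr\log^+\abs S<\infty$. Put
\[
 L(S)=\log\Det^{FK}(S)=\Tr\log\abs S\in[-\infty,\infty),\qquad
 \norm S_p=(\Tr\abs S^p)^{1/p}.
\]
We need the following known facts.
\begin{enumerate}
\item[(F1)] $\Nlog$ is a $*$-algebra and $L(SS')=L(S)+L(S')$. On block triangular operators, $L$ is the sum of its values on the diagonal blocks \cite[Section 2]{HS}. Hence $L(I-SS')=L(I-S'S)$, also for rectangular blocks $S,S'$.
\item[(F2)] The Brown measure $\mu_S$ has mass $\Tr I$, and $L(I-uS)=\int\log\abs{1-u\lambda}\,d\mu_S$. Its image under $\lambda\mapsto\lambda^n$ is $\mu_{S^n}$, and $\int\log^+\abs\lambda\,d\mu_S\le\Tr\log^+\abs S$ \cite[Section 2]{HS}. If $S$ is bounded, $\int\lambda^n\,d\mu_S=\Tr S^n$ \cite{Br}.
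\item[(F3)] If $A(w)$ is a polynomial with coefficients in $\N$, then $L(A(w))$ is subharmonic or identically $-\infty$ \cite{Br,RV}.
\item[(F4)] On norm bounded subsets of $\N$, the function $L$ is upper semicontinuous for $\norm\cdot_2$. Indeed $L(A)=\inf_{\eta>0}\frac12\Tr\log(A^*A+\eta)$.
\item[(F5)] The generalized singular numbers $s_x$ of \cite{FK} satisfy $s_{x+y}(S+S')\le s_x(S)+s_y(S')$, $s_x(S)\le x^{-1/2}\norm S_2$, and
\[
 \int_0^y\log^+s_x(S^n)\,dx\le n\int_0^y\log^+s_x(S)\,dx.
\]
The last inequality follows from \cite[Theorem 4.2]{FK} for bounded $S$, and in general by truncation and Fatou's lemma.
\end{enumerate}
Write $\oint$ for the mean over a circle. By (F2) and Jensen's formula,
\begin{equation}\label{eq:jensen}
 j_S(r):=\oint_{\abs u=1/r}L(I-uS)=\int\log^+\frac{\abs\lambda}r\,d\mu_S(\lambda).
\end{equation}
So $j_S(r)\ge0$, with equality exactly when $\rad(S)\le r$.

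\subsection{The support of the Brown measure}
In this subsection $S\in\Nlog$ and $r>0$. The $P_k$ are projections in $\N$ increasing to $I$, and $P^\perp=I-P$.

\begin{Lemma}\label{lem:growth}
If $\limsup_n\norm{P_kS^nP_k}_2^{1/n}\le r$ for every $k$, then $\rad(S)\le r$.
\end{Lemma}
\begin{proof}
Fix $r'>r$ and $y>0$, and choose $P=P_k$ with $\Tr P^\perp<y$. The operator $S^n-PS^nP=P^\perp S^n+PS^nP^\perp$ has $s_{2y}=0$. Hence for large $n$,
\[
 s_{3y}(S^n)\le y^{-1/2}\norm{PS^nP}_2\le(r')^n.
\]
For such $n$, (F2) and (F5) give
\[
 n\,j_S(r')\le\int_0^{3y}\log^+s_x\bigl((S/r')^n\bigr)\,dx
 \le n\int_0^{3y}\log^+s_x(S/r')\,dx.
\]
Divide by $n$ and let $y\to0$.
\end{proof}

The next lemma lets us damp an operator on a subspace of small dimension. The argument is that of Bernstein's inequality for the growth of a polynomial.

\begin{Lemma}\label{lem:damp}
Let $0<\eta<1$. If $\rad\bigl((P_k+\zeta P_k^\perp)S\bigr)\le r$ for all $k$ and all $\abs\zeta=\eta$, then $\rad(S)\le r$.
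\end{Lemma}
\begin{proof}
Put
\[
 g(w)=\oint_{\abs u=1/r}L(P_k+wP_k^\perp-uS).
\]
Right multiplication by $(I+\abs S)^{-1}$ makes the operator bounded and changes $L$ by a finite constant. So $g$ is subharmonic, by (F3) and (F4). For $\abs w=1/\eta$ we factor
\[
 P_k+wP_k^\perp-uS=(P_k+wP_k^\perp)\bigl(I-u(P_k+w^{-1}P_k^\perp)S\bigr),
\]
and \eqref{eq:jensen} gives $g(w)=\Tr P_k^\perp\cdot\log(1/\eta)$. By the maximum principle, $j_S(r)=g(1)\le\Tr P_k^\perp\cdot\log(1/\eta)$. Let $k\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:cont}
Suppose $\rad(S)\le r$ and $\rad(P_kSP_k)\le r$ for all $k$. Then $\Det(I-uP_kSP_k)\to\Det(I-uS)$ locally uniformly on $\abs u<1/r$. The moments $\int\lambda^n\,d\mu$ of the Brown measures also converge.
\end{Lemma}
\begin{proof}
Let $g(u)=\int\Log(1-u\lambda)\,d\mu_S$, and define $g_k$ likewise from $P_kSP_k$. The $g_k$ are locally uniformly bounded on the disc. Let $g_\infty$ be the limit of a subsequence. By (F1), $\operatorname{Re}g_k(u)=L(I-uP_kS)$. Applying (F4) to $(I-uP_kS)(I+\abs S)^{-1}$ gives $\operatorname{Re}g_\infty\le\operatorname{Re}g$. Both functions are holomorphic and vanish at $0$, so $g_\infty=g$ by the maximum principle.
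\end{proof}

\section{Zeta Functions}

\subsection{The edge operator}
We abbreviate $T_\rho$ to $T$. For $F\subset EB$, let $P_F$ be the projection of $\HE$ onto the functions supported over $F$. The image of $P_e$ is identified with $M^{\G_{\tilde e}}$ by evaluation at $\tilde e$.

Let $k$ be a $\G$-invariant kernel on $EX\times EX$ which vanishes at large distances. It acts on functions of finite support modulo $\G$, by $kf(e)=\sum k(e,e')f(e')$. Because of the weights $1/\abs{\G_{\tilde e}}$ in the norm, the conjugate transposed kernel acts as the adjoint. If $\dim\HE<\infty$, taking closures gives a $*$-homomorphism from such kernels to the operators affiliated with the finite von Neumann algebra $\N$ of bounded $\A$-linear operators on $\HE$. Functions on $EB$ will be regarded as diagonal kernels.

Put $Jf(e)=f(\bar e)$, and define $\partial$ from $\HV$ to $\HE$ by $\partial f(e)=f(\partial_0e)$. Then
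\begin{equation}\label{eq:T}
 T=J\partial\partial^*-J,\qquad T^*=JTJ,\qquad
 \partial^*\partial=I+Q_\rho,\qquad\partial^*J\partial=\delta_\rho .
\end{equation}
The operators $\partial\partial^*$ and $\partial^*\partial$ have the same spectral distribution away from $0$. So \eqref{D} says precisely that the trace on $\N$ is finite and $T\in\Nlog$.

\begin{Remark}
The norm in \cite{CM} has no weights. This changes neither $\Det(I-uT_F)$ nor, for bounded degree, the numbers $\Tr T^n$, since these are sums of traces of diagonal blocks.
\end{Remark}

For $c=(e_0,\dots,e_{n-1})\in(EB)^n$ put
\[
 \tau(c)=\Tr(P_{e_0}TP_{e_1}T\cdots P_{e_{n-1}}TP_{e_0}),\qquad
 b_n=\sum_{c\in(EB)^n}\abs{\tau(c)}.
\]

\subsection{Proof of the edge formula}
Theorem~\ref{thm:A} comes from the following statement. The three auxiliary results used in the proofs are established afterwards.

\begin{Thm}\label{thm:main}
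Suppose $r>\sqrt\omega$ and $\sup_nb_nr^{-n}<\infty$. Then for finite $F$ we have $\rad(T_F)\le r$, and $Z_F(u)=\Det(I-uT_F)$ on $\abs u<1/r$. If \eqref{D} holds, then $\rad(T)\le r$, and $Z_F(u)\to\Det(I-uT)$ locally uniformly on that disc.
\end{Thm}
\begin{proof}
Apply Lemma~\ref{lem:L2} with $t$ the indicator of $F$. It gives $\norm{T_F^n}_2=O(nr^n)$, so $\rad(T_F)\le r$ by Lemma~\ref{lem:growth}. The formula for $Z_F$ follows from (F2) and Lemma~\ref{lem:trace}.

Now assume \eqref{D}. Let $t=P_F+\zeta P_F^\perp$ with $F$ finite and $\abs\zeta=r^{-2}$. Lemma~\ref{lem:L2} applies to $t$ and to every finite set containing $F$. So $\rad(tT)\le r$ by Lemma~\ref{lem:growth}. The damping factor $r^{-2}$ is independent of $F$, and Lemma~\ref{lem:damp} therefore gives $\rad(T)\le r$. Finally apply Lemma~\ref{lem:cont} to an arbitrary exhaustion of $EB$ by finite sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
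Let $r>1/R_\rho$. Then $r>\sqrt\omega$, either by definition or by Proposition~\ref{prop:half}. Also $b_n\le a_n$ by Lemma~\ref{lem:trace}, and $a_nr^{-n}$ is bounded. So Theorem~\ref{thm:main} applies. By dominated convergence $Z_F\to Z_\rho$ on $\abs u<R_\rho$. This proves (1) and (2).

For (3), take $r>\omega$ and use the second bound on $b_n$ in Lemma~\ref{lem:trace}.

In the situation of (4), $\Tr T_F^n$ increases to $a_n$. By Lemma~\ref{lem:cont},
\[
 a_n=\int\lambda^n\,d\mu_T\le\rad(T)^n\dim\HE.
\]
Since $R_\rho<1$, it is the radius of convergence of $\sum a_nu^n/n$. Hence $\rad(T)\ge1/R_\rho$.
\end{proof}

The first lemma refines the trace computation of \cite{Ba,CM}.

\begin{Lemma}\label{lem:trace}
We have $b_n\le a_n$ and $b_n\le\omega^n\dim\HE$. For finite $F$,
\[
 \Tr T_F^n=\sum\lep\Tr\rho(\sep^{n/\lep}),
\]
where the sum is over the finitely many $\ep\in\Prim$ such that $\lep\mid n$ and $X_\ep^+$ lies over $F$.
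\end{Lemma}
\begin{proof}
Fix $c$, and let $e$ be a lift of $e_0$. Let $\Omega$ be the finite set of $\g$ such that $e\Rightarrow\g e$ in $n$ steps, along a path lying over $(e_0,\dots,e_{n-1},e_0)$. It is invariant under left and right multiplication by $\G_e$. The operator $\abs{\G_e}^{-1}\sum_{\g\in\Omega}\rho(\g)$ thus vanishes on the orthogonal complement of $M^{\G_e}$, and on $M^{\G_e}$ it is the operator whose trace is $\tau(c)$. Hence
\[
 \abs{\tau(c)}\le\frac{\abs\Omega}{\abs{\G_e}}\dim M^{\G_e}.
\]
The numbers $\abs\Omega/\abs{\G_e}$, over all $c$ beginning with $e_0$, add up to $\theta_n(e)$. So \eqref{eq:theta} gives the second bound.

Each $\g\in\Omega$ is hyperbolic of length $n$, and $e\in X_\ep^+$ for its attracting end $\ep$. Grouping the elements by this end gives
\[
 \tau(c)=\sum_\ep[\G_e:\Gepo]^{-1}\Tr\rho(\sep^{n/\lep}).
\]
Here $\ep$ runs over the ends with $\lep\mid n$ and $e\in X_\ep^+$ for which the $n$ edges of $X_\ep^+$ starting from $e$ lie over $c$. The other assertions follow on summing over $c$ and using \eqref{eq:count}.
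\end{proof}

The second lemma is the main estimate. As in Haagerup's inequality for free groups, we sort pairs of paths by the amount of cancellation between them.

\begin{Lemma}\label{lem:L2}
Let $r$ be as in Theorem~\ref{thm:main} and let $F$ be finite. Let $t:EB\to\C$ satisfy $\abs t\le1$ everywhere, $\abs t\le r^{-2}$ off $F$, and $\sum_{t(e)\ne0}\dim M^{\G_{\tilde e}}<\infty$. Then
\[
 \norm{P_F(tT)^nP_F}_2=O(nr^n).
\]
\end{Lemma}
\begin{proof}
Put $S=tT$. The letter $C$ denotes constants which may depend on $F$, $t$ and $r$. Every operator whose trace is taken below has only finitely many nonzero blocks.

Call an operator $\sum_{e,f\in EB}\kappa(e,f)P_eTP_f$ a \emph{step of size} $\le\alpha$ if $\abs\kappa\le\alpha$. By the definition of $b_m$, the trace of a product of $m$ steps is at most $b_m$ times the product of their sizes, in absolute value. Both $S$ and $JS^*J=T(Jt^*J)$ are steps of size $\le1$.

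For an invariant function $w\ge0$ on $EX$ put
\[
 w^+(e)=\sum_{e\to f}w(f),\qquad w^-(f)=\sum_{e\to f}w(e).
\]
The kernel of $TwT^*$ at $(e,e')$ vanishes unless $\partial_1e=\partial_1e'$. In that case it equals $w^+(e)$ if $e=e'$, and $w^+(e)-w(\bar e')$ otherwise. This computation and its mirror image give
\begin{equation}\label{eq:peel}
 TwT^*=w^++(w^+T-Tw)J,\qquad T^*wT=w^-+J(Tw^--wT).
\end{equation}
The operators in parentheses are steps of sizes at most $\sup w^+$ and $\sup w^-$.

Let $w_0=v_0$ be the indicator of the preimage $\tilde F\subset EX$ of $F$, and put
\[
 w_{j+1}=\abs t^2w_j^+,\qquad v_{j+1}=(\abs t^2v_j)^-.
\]
We claim that for all vertices $x$ of $X$ and all $j$,
\begin{equation}\label{eq:sup}
 \sum_{\partial_0e=x}w_j(e)\le Cr^{2j},\qquad
 \sum_{\partial_1e=x}v_j(e)\le Cr^{2j}.
\end{equation}
Since $r^2>\omega$, at most $Cr^{2p}$ edges of $\tilde F$ lie within distance $p$ of a given edge of $\tilde F$. By the triangle inequality, at most $Cr^{4p}$ of them lie within distance $p$ of an arbitrary vertex. The first sum in \eqref{eq:sup} counts the paths $e_0\to\dots\to e_j$ from $x$ with $e_j\in\tilde F$, with weight $\prod_{i<j}\abs{t(e_i)}^2$. If $e_p$ is the first edge in $\tilde F$, the weight is at most $r^{-4p}$. As $r>1$, the sum is at most
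\[
 \sum_{p=0}^jr^{-4p}\cdot Cr^{4p}\cdot Cr^{2(j-p)}\le Cr^{2j}.
\]
The second sum counts paths ending at $x$ with $e_0\in\tilde F$. If $e_{j-p}$ is the last edge in $\tilde F$, the weight is at most $r^{-4(p-1)}$, and the same bound results. This proves \eqref{eq:sup}.

By \eqref{eq:peel} and \eqref{eq:sup},
\[
 Sw_jS^*=w_{j+1}+W_jJ,\qquad S^*v_iS=v_{i+1}+JV_i,
\]
where $W_j$ and $V_i$ are steps of sizes at most $Cr^{2j}$ and $Cr^{2i}$. Iterating,
\begin{align*}
 S^nw_0S^{*n}&=w_n+\sum_{j+m=n-1}S^mW_jJS^{*m},\\
 S^{*m}v_0S^m&=v_m+\sum_{i+k=m-1}S^{*k}JV_iS^k.
\end{align*}
Since $\norm{P_FS^nP_F}_2^2=\Tr(v_0S^nw_0S^{*n})$, we obtain
\begin{multline*}
 \norm{P_FS^nP_F}_2^2=\Tr(v_0w_n)+\sum_{i+j=n-1}\Tr(v_iW_jJ)\\
 +\sum_{i+j+k=n-2}\Tr\bigl((JS^*J)^kV_iS^kW_j\bigr).
\end{multline*}
The first term is at most $Cr^{2n}$. Each term of the last sum is the trace of a product of $2k+2$ steps, and so is bounded by $Cr^{2i+2j}b_{2k+2}\le Cr^{2n}$.

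For the middle sum, the kernel of $v_iW_jJ$ at $(e,e')$ vanishes unless $t(e)\ne0$ and $\partial_1e'=\partial_1e$. It is bounded by $Cr^{2j}v_i(e)$. Only edges $e'\in\G e$ contribute to the diagonal block at $e$, and these have $v_i(e')=v_i(e)$. So that block has norm at most
\[
 Cr^{2j}\sum_{\partial_1e'=\partial_1e}v_i(e')\le Cr^{2n}.
\]
By the last hypothesis on $t$, $\abs{\Tr(v_iW_jJ)}\le Cr^{2n}$. There are $O(n^2)$ terms in all.
\end{proof}

A nontrivial normal subgroup of a nonelementary Kleinian group has at least half the critical exponent of the group \cite{FS}. We need an analogue in which the subgroup is replaced by a character, and elements are replaced by closed geodesics.

\begin{Prop}\label{prop:half}
If some Euler factor differs from $1$, then $R_\rho\le\omega^{-1/2}$.
\end{Prop}
\begin{proof}
We may assume $\omega>1$. By Lemma~\ref{lem:N}, $M^N$ is $\G$-invariant and finite dimensional, and contains every $M^{\Gepo}$. Let $\phi$ be the character of $\G$ on $M^N$. Then $\Tr\rho(\sep^k)$ is the mean of $\phi$ over the elements translating by $k\lep$ towards $\ep$. So $\phi(g)\ne0$ for some hyperbolic $g$. Take $f$ as in Lemma~\ref{lem:edge}.

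Let $\Omega_m$ be the set of hyperbolic elements of length $m$ whose axis contains $f$ (in either direction) and has pointwise stabilizer $N$. As $\phi$ is constant on cosets of $N$, \eqref{eq:count} gives
\begin{equation}\label{eq:lower}
 \sum_{\g\in\Omega_m}\abs{\phi(\g)}\le\abs{\G_f}\,a_m .
\end{equation}

Fix $1<\omega'<\omega$. Choose $n$ so that $\theta=\theta_n(f)$ exceeds both $(\omega')^n$ and $2\phi(1)^2/\abs{\phi(g)}^2$. Choose $\theta$ elements $w$, with distinct edges $wf$, such that $f\Rightarrow wf$ in $n$ steps. If $s$ is a word of length $j$ in these letters, then $f\Rightarrow sf$ in $nj$ steps, and $sf$ determines the word. For two such words put
\[
 h=s^{-1}s',\qquad\g(s,s')=ghg^{-1}h^{-1}.
\]
The Cauchy--Schwarz inequality on $M^N$ gives
\[
 \sum_{s,s'}\phi(\g(s,s'))=\Bigl\lVert\sum_s\rho(sgs^{-1})\big|_{M^N}\Bigr\rVert_2^2
 \ge\theta^{2j}\frac{\abs{\phi(g)}^2}{\phi(1)}.
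\]
The pairs with the same first letter contribute at most $\theta^{2j-1}\phi(1)$, which is less than half of this bound.

Consider a pair with different first letters. The paths from $f$ to $sf$ and $s'f$ separate at a vertex within distance $n$ of $f$, and this vertex is midway between $sf$ and $s'f$. Hence $\bar f\Rightarrow hf$. The axes $X_g$ and $hX_g$ are therefore disjoint, and their bridge contains the segment from $X_g$ to $f$. By (A2) and Lemmas~\ref{lem:N} and~\ref{lem:edge}, $\g(s,s')\in\Omega_m$ for some $m\le4nj+C$, with $C$ independent of $j$.

The element $\g(s,s')$ determines $hg^{-1}h^{-1}$, hence $hX_g$, hence the edge $hf$ of the bridge. The edge $s^{-1}f$ is within distance $n$ of the midpoint between $f$ and $hf$. So the number of possible $s$ is bounded independently of $j$, and then $s'f=shf$ determines $s'$. By \eqref{eq:lower} there is $c>0$ such that for all $j$,
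\[
 \sum_{m\le4nj+C}a_m\ge c\,\theta^{2j}\ge c\,(\omega')^{2nj}.
\]
Thus $R_\rho\le(\omega')^{-1/2}$. Let $\omega'\to\omega$.
\end{proof}

\subsection{The operator $\Delta_\rho(u)$}\label{sec:vertex}
The algebra here is that of Bass \cite{Ba}, carried out in $\Nlog$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{D}, $\HV\oplus\HE$ is finite dimensional and $\Tr\log^+\abs\partial<\infty$. By \eqref{eq:T}, $I-uT=(I+uJ)-uJ\partial\partial^*$. Since $(I+uJ)^{-1}J=(J-u)/(1-u^2)$, (F1) gives
\[
 L(I-uT)=L(I+uJ)+L(H(u)),\qquad
 H(u)=I-\frac{u\,\partial^*(J-u)\partial}{1-u^2}=\frac{\Delta_\rho(u)}{1-u^2}.
\]
There are no inversions, so $\Tr J=0$ and the two eigenspaces of $J$ have equal dimension. Therefore
\begin{equation}\label{eq:bass}
 L(I-uT)=\tfrac12\dim\HE\,\log\abs{1-u^2}+L(H(u)).
\end{equation}
This is the first assertion. The second follows from Theorem~\ref{thm:A}(2).
\end{proof}

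\section{Infinite Graphs}

\subsection{Coset representations and unimodular graphs}
Let $\pi=\G/\Lambda$, and let $\rho$ be the coset representation on $l^2(\pi)$. The traces $\Tr\rho(\sep^k)$ are nonnegative, and they are not all zero if $\Lambda$ has a hyperbolic element.

Suppose $\Lambda$ acts freely, and put $Y=\Lambda\bs X$. Then \eqref{D} says that $\sum_{e\in EB}1/\abs{\pi_e}<\infty$, and by \cite[Section 4]{CM}
\[
 Z_\rho(u)=\prod_\g(1-u^{\ell(\g)})^{1/\abs{\pi_\g}},
\]
the product being over $\pi$-orbits of primitive cycles of $Y$, taken up to rotation. Choose a root over $x\in VB$ with probability proportional to $1/\abs{\pi_x}$. This makes $Y$ unimodular, and $Z(Y,u)$ is $Z_\rho(u)$ with the trace divided by the volume of $B$. So Theorem~\ref{thm:C} contains the periodic case.

From now on $(Y,o)$ is as in Theorem~\ref{thm:C}. As in \cite[Section 5]{AL}, the bounded equivariant operators on $l^2(VY)\oplus l^2(EY)$ form a von Neumann algebra with finite trace
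\[
 \Tr S=\E\Bigl[S(o,o)+\sum_{\partial_0e=o}S(e,e)\Bigr].
\]
The relations \eqref{eq:T} hold, and $\norm\partial_2^2=\E\deg o$. So $T$ and $\Delta(u)$ have finite $\norm\cdot_1$. The computation of Section~\ref{sec:vertex} applies, with $\E\deg o$ in place of $\dim\HE$.

Let $T_k$ be the compression of $T$ to the edges whose endpoints both have degree at most $k$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Propositions~\ref{prop:cyc} and~\ref{prop:tree} below, $\rad(T)$ and $\rad(T_k)$ are at most $1/R$. Each $T_k$ is bounded, and $\Tr T_k^n$ increases to $N_n$. So Lemma~\ref{lem:cont} gives the first formula, and \eqref{eq:bass} gives the second.

Suppose $Y$ has cycles and $R>0$. Then $N_n=\int\lambda^n\,d\mu_T\le\rad(T)^n\,\E\deg o$, whence $\rad(T)=1/R$.

Suppose $Y$ is a tree and $R<1$. Then $Z(Y,u)=1$, and Proposition~\ref{prop:fail} shows that the second formula fails on every larger disc. If we had $R>0$ and $\rad(T)<1/R$, the holomorphic function $\Det(I-uT)$ would equal $1$ on a larger disc, which is impossible.
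\end{proof}

\subsection{Graphs with cycles}

\begin{Prop}\label{prop:cyc}
If $Y$ almost surely contains a cycle, then $\rad(T)\le1/R$ and $\rad(T_k)\le1/R$.
\end{Prop}
\begin{proof}
With positive probability a cycle passes through $o$, and repeating it shows that $R\le1$. Let $Y_0$ be the union of the cycles. It is connected, and $Y$ arises from it by attaching trees at single vertices. A reduced path runs through edges pointing towards $Y_0$, then edges of $Y_0$, then edges pointing away from $Y_0$. So $T$ is block triangular with three diagonal blocks. By (F1) it has the same Brown measure as its block diagonal part $S$.

If $Y_0$ is not a circle, each of its edges lies in a finite connected subgraph which has no leaves and is not a circle. Hence for each $e\in EY_0$ there is $i$ with $T^i(e,\bar e)\ge1$. Let $P_m$ be the projection onto the following edges:
\begin{enumerate}
\item those outside $Y_0$ and within distance $m$ of it;
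\item all edges of $Y_0$, if it is a circle;
\item the $e\in EY_0$ with $T^i(e,\bar e)\ge1$ and $T^j(\bar e,e)\ge1$ for some $i,j\le m$.
\end{enumerate}
Then $P_m$ increases to $I$. For $n>m+1$, edges of the first kind contribute nothing to $\norm{P_mS^nP_m}_2^2$. Those of the second kind contribute at most $\E\deg o$. Now $T^n(e,f)=T^n(\bar f,\bar e)$. So for $e$ of the third kind, summing over $f$ of the third kind,
\[
 \sum_fT^n(e,f)^2\le\sum_{i,j\le m}\sum_fT^n(e,f)\,T^i(f,\bar f)\,T^n(\bar f,\bar e)\,T^j(\bar e,e)
 \le\sum_{i,j\le m}T^{2n+i+j}(e,e).
\]
Thus $\norm{P_mS^nP_m}_2^2\le\E\deg o+\sum_{i,j\le m}N_{2n+i+j}$, and Lemma~\ref{lem:growth} applies. The operator $T_k$ has the same triangular form and smaller nonnegative entries, so the same bound serves for it.
\end{proof}

\subsection{Trees}
The branching number $\br(Y)$ of an infinite tree is the supremum of the $\lambda$ for which $\inf_K\sum_e\lambda^{-d(o,e)}>0$. Here $K$ runs over the finite subtrees containing $o$, and $e$ over the edges leaving $K$. It is independent of $o$. For finite trees we put $\br(Y)=1$. By Lyons \cite{Ly}, the network with conductances $\lambda^{-d(o,e)}$ is transient if $\lambda<\br(Y)$ and $Y$ is infinite.

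\begin{Prop}\label{prop:tree}
If $Y$ is almost surely a tree, then $\rad(T)\le\sqrt\beta$ and $\rad(T_k)\le\sqrt\beta$.
\end{Prop}
\begin{proof}
Fix $r>\sqrt\beta$ and $\eta>0$. As in the theory of outer functions, we construct a polynomial which nearly inverts $I-uT^*$ on $\abs u=1/r$.

Let $e$ be an edge and $K$ a finite subtree containing $\partial_1e$. When $e\Rightarrow f$, write $\abs f$ for the number of steps. Since $T^*1_e=\sum_{e\to f}1_f$,
\begin{equation}\label{eq:cut}
 (I-uT^*)\sum_{\substack{e\Rightarrow f\\ \partial_1f\in K}}u^{\abs f}1_f
 =1_e-\sum_{\substack{e\Rightarrow f\\ f\text{ leaves }K}}u^{\abs f}1_f .
\end{equation}
Call $K$ \emph{admissible} if the last sum has norm at most $\eta$ for $\abs u=1/r$. Admissible subtrees exist because $r^2>\br(Y)$. Call $e$ \emph{good} if there is one within distance $m$ of $\partial_1e$, and all degrees within distance $m+1$ of $\partial_1e$ are at most $m'$. Let $P$ be the projection onto the good edges. By taking $m$ and then $m'$ large, we make $\Tr P^\perp$ so small that $\norm{T^*P^\perp}_1\le\eta$.

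For good $e$, let $A(u)1_e$ be the average of the first sum in \eqref{eq:cut} over the admissible $K$ within distance $m$. For other $e$, let $A(u)1_e=1_e$. Then $A(u)$ is a polynomial with equivariant coefficients, and $A(0)=I$. The coefficients are bounded operators, since their entries lie in $[0,1]$ and each row and column has boundedly many nonzero entries.

Write $(I-uT^*)A(u)=I-D(u)$, with $\abs u=1/r$. The columns of $D(u)P$ have norm at most $\eta$, and $D(u)P^\perp=uT^*P^\perp$. Using $\log x\le x-1$ and the Cauchy--Schwarz inequality,
\[
 L(I-uT^*)+L(A(u))\le\norm{D(u)}_1\le\eta\,(\E\deg o+1).
\]
By (F3), $\oint L(A(u))\ge L(A(0))=0$. So $j_T(r)=j_{T^*}(r)\le\eta(\E\deg o+1)$, and $\eta$ was arbitrary. For $T_k$, restrict both sums in \eqref{eq:cut} to the $f$ with $T_k^{\abs f}(e,f)=1$.
\end{proof}

\begin{Prop}\label{prop:fail}
Suppose $Y$ is almost surely a tree, and $\beta^{-1/2}<u<1$. Then $L(I-vT)$ does not vanish for all real $v$ near $u$.
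\end{Prop}
\begin{proof}
Let $e$ be an edge from $x$ to $y$. For any other vertex $z$, let $z'$ be its neighbour in the direction of $e$. For real finitely supported $f$,
\begin{equation}\label{eq:form}
 \langle\Delta(u)f,f\rangle=f(x)^2+f(y)^2-2uf(x)f(y)+\sum_{z\ne x,y}\bigl(f(z)-uf(z')\bigr)^2 .
\end{equation}
In particular $H(v)=\Delta(v)/(1-v^2)$ is positive for $0<v<1$. A closed symmetric operator affiliated with a finite von Neumann algebra is self-adjoint. So $H(v)$ is almost surely essentially self-adjoint on the finitely supported functions.

The infimum of the last sum in \eqref{eq:form}, given $f(x)$ and $f(y)$, is $cf(x)^2+c'f(y)^2$. Substituting $f(z)=u^{d(x,z)}g(z)$ shows that $c$ is the effective conductance from $x$ to infinity in the half-tree behind $e$, where the edge from $z'$ to $z$ has conductance $u^{2d(x,z)}$. Similarly $c'$ belongs to the half-tree ahead of $e$.

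Let $G_\eta=(H(u)+\eta)^{-1}$. The inverse of its compression to $\{x,y\}$ is the quadratic form obtained by minimizing that of $H(u)+\eta$ with $f(x)$ and $f(y)$ given. By \eqref{eq:form}, the entries of this compression are bounded by $1$. As $\eta\downarrow0$ they converge to limits
\[
 G(x,x)=\frac{(1-u^2)(1+c')}{q},\qquad G(x,y)=\frac{(1-u^2)u}{q},
\]
where $q=(1+c)(1+c')-u^2$.

Suppose that $L(I-vT)=0$ for all real $v$ near $u$. By (F1) and $\log x\le x-1$,
\[
 L(H(v)+\eta)-L(H(u)+\eta)\le\Tr\bigl(G_\eta(H(v)-H(u))\bigr).
\]
Let $\eta\downarrow0$ and use \eqref{eq:bass}. We find $0\le\psi(v)-\psi(u)$, where
\[
 \psi(v)=\E\sum_{\partial_0e=o}\Bigl(\frac{G(o,o)-v\,G(o,\partial_1e)}{1-v^2}+\frac12\log(1-v^2)\Bigr).
\]
Hence $\psi'(u)=0$. On the other hand,
\[
 \psi'(u)=\frac u{1-u^2}\,\E\sum_{\partial_0e=o}\frac{c'-c-cc'}q
 =-\frac u{1-u^2}\,\E\sum_{\partial_0e=o}\frac{cc'}q .
\]
The last step uses unimodularity, since reversing $e$ exchanges $c$ and $c'$. So almost surely $cc'=0$ for every edge at $o$. By unimodularity the same holds for every edge of $Y$.

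But with positive probability $\br(Y)>u^{-2}$. Then the conductances $u^{2d(o,e)}$ carry a unit flow of finite energy from $o$ to infinity. A single ray has infinite resistance, so the flow splits at some vertex. An edge into one of the branches has transient half-trees on both sides, and so has $cc'>0$. This is a contradiction.
\end{proof}

\section{Examples}

\subsection{Trees}
Let $Y$ be the unimodular Galton--Watson tree with root degree $D$, and suppose $1<\kappa=\E[D(D-1)]/\E D<\infty$. When $Y$ is infinite its branching number is almost surely $\kappa$ \cite{Ly}. By Theorem~\ref{thm:C}, $\rad(T)=\sqrt\kappa$. For Poisson degrees of mean $d>1$, the operator $T$ is unbounded but its Brown measure has outer radius exactly $\sqrt d$.

Next let $\G$ be any lattice of finite edge volume which has a hyperbolic element and satisfies $\omega>1$. Let $\rho$ be the regular representation, so that $Y=X$ and every Euler factor is $1$. With $f$ as in Lemma~\ref{lem:edge}, the paths through successive translates of $f$ form a subtree of branching number $\theta_n(f)^{1/n}$. Hence $\br(X)\ge\omega$. By Theorem~\ref{thm:C}, the value $R_\rho=\omega^{-1/2}$ assigned to the trivial product cannot be increased for any such lattice.

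\subsection{A lattice of unbounded degree}
Put $n_0=0$ and $n_k=k!$ for $k\ge1$. Let $G_n=(\Z/2)^{n_k}$ for $n_k\le n<n_{k+1}$, and let $G=\bigcup G_n$. Form a graph of groups on a ray $x_0,x_1,\dots$, with $G_n$ at $x_n$ and on the edge from $x_n$ to $x_{n+1}$. Attach a loop at $x_0$. The fundamental group $\G=\Z*G$ is a lattice of finite edge volume. The vertices over $x_{n_k}$ have degree $2^{n_k-n_{k-1}}+1$. Put
\[
 p(u)=\sum_{1\ne g\in G}u^{d(\tilde x_0,g\tilde x_0)}=\sum_{k\ge1}(2^{n_k}-2^{n_{k-1}})u^{2n_k}.
\]
Displacements add along normal forms in $\Z*G$. At $u=1/3$ we have $p(u)\le2/7$ and $2u/(1-u)=1$, so $\omega\le3$.

First take the coset representation on $l^2(G)$. Condition \eqref{D} holds, and $a_n=b_n$ by positivity, so $R_\rho\ge1/3$. Theorems~\ref{thm:A} and~\ref{thm:B} apply. However $\norm{T_\rho}_s=\infty$ for every $s>1$, because $\sum_k2^{s(n_k-n_{k-1})-n_k}$ diverges.

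Now take the trivial representation, for which $\dim\HE=\infty$. Let $F$ consist of the loop and the ray up to $x_m$, and let $p_m$ be the part of $p$ of degree at most $2m$. The block of $T_F$ on the ray is nilpotent. Eliminating it leaves the two orientations of the loop:
\[
 \det(I-uT_F)=\det\begin{bmatrix}1-u-up_m&-up_m\\-up_m&1-u-up_m\end{bmatrix}
 =(1-u)(1-u-2up_m).
\]
These polynomials are uniformly bounded away from $0$ on $\abs u\le1/3$, and $\Tr T_F^n$ increases to $a_n$. So $R_\rho\ge1/3$, and Theorem~\ref{thm:A}(1) gives
\[
 Z_\rho(u)=(1-u)\bigl(1-u-2u\,p(u)\bigr).
\]
By Hadamard's gap theorem this function has the circle $\abs u=2^{-1/2}$ as a natural boundary. In the cuspidal case \cite{DK}, by contrast, the zeta function is rational.

\end{document}
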